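\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{{\bf Remark}}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Tracy-Widom law for sample correlation matrices]
{A short proof of the Tracy-Widom law for sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 62H25}
\keywords{extreme eigenvalues, sample correlation matrices, sample covariance
matrices, relative perturbation, Tracy-Widom law}

\begin{abstract}
Let $W$ and $S$ be the sample correlation matrix and the sample covariance
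matrix of one $p\times n$ array of independent centered variables with unit
variance and sub-exponential tails, where $p/n\to y\in(0,1)$. We show that the
largest eigenvalues of $W$ and $S$ differ by at most $n^{-3/4+o(1)}$ in
probability, and that the same is true of the smallest ones. This gives a short
proof of the theorem of Bao, Pan and Zhou that both extreme eigenvalues of $W$
obey the Tracy-Widom law $TW_1$. The entries need not be symmetric or
identically distributed. The proof rests on the expectation of a single trace.
It uses no local law, eigenvector estimate or Green function comparison for $W$.
\end{abstract}

\maketitle

\section{Introduction}

A standard test of independence among the $p$ coordinates of a population is
based on the largest eigenvalue of the sample covariance matrix. Johnstone
\cite{John} found its null distribution for Gaussian data when $p$ is comparable
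to the sample size $n$. Since this statistic depends on the units of
measurement, one usually standardizes the coordinates first. Let
$\mathbf{x}_i=(x_{i1},\dots,x_{in})^T$ hold the observations of the $i$-th
coordinate, and put
\[
X=\Big(\frac{x_{ij}}{\sqrt n}\Big)_{p,n},\qquad S=XX^T,\qquad
Y=\Big(\frac{x_{ij}}{\|\mathbf{x}_i\|}\Big)_{p,n},\qquad W=YY^T .
\]
We write $\mu_1\le\dots\le\mu_p$ for the eigenvalues of the sample covariance
matrix $S$, and $\lambda_1\le\dots\le\lambda_p$ for those of the sample
correlation matrix $W$. We work under the following assumption.

\medskip\noindent
\textbf{Condition C.} The $x_{ij}$ are independent real random variables with
mean $0$ and variance $1$. There are constants $C,C'>0$ such that
$\PP(|x_{ij}|\ge t^C)\le e^{-t}$ for all $i,j$ and all $t\ge C'$. Finally,
$p/n\to y\in(0,1)$ as $n\to\infty$.

\begin{remark}
Condition $\mathbf{C}_1$ of \cite{BPZ} asks in addition that the entries be
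symmetric, and identically distributed within each row. The event that some
$\mathbf{x}_i$ vanishes has negligible probability (see \eqref{eq:Delta}), and
$W$ may be defined arbitrarily on it.
\end{remark}

The two edges of the spectrum are rescaled by the maps
\[
T^{\pm}_{p,n}(x)=
\frac{nx-(p^{1/2}\pm n^{1/2})^2}
{(p^{1/2}\pm n^{1/2})\,(p^{-1/2}\pm n^{-1/2})^{1/3}} .
\]
Let $TW_1$ be the Tracy-Widom law of the Gaussian orthogonal ensemble
\cite{TW}. For $S$, whose data matrix has independent entries, the edge
fluctuations are known from the work of Johnstone \cite{John}, Soshnikov
\cite{Sosh}, P\'ech\'e \cite{Peche}, Feldheim and Sodin \cite{FS}, Wang
\cite{Wang}, and Pillai and Yin \cite{PYcov}. We quote
\cite[Theorem 1.1 and Corollary 1.2]{PYcov}, with the normalization of
\cite[Theorems I.1.1 and I.1.2]{FS}.

\begin{theorem}[Covariance case]\label{th:cov}
Under Condition C, $T^+_{p,n}(\mu_p)\tod TW_1$ and
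$T^-_{p,n}(\mu_1)\tod TW_1$.
\end{theorem}

Our purpose is to give a short proof of the next two theorems. They are due to
Bao, Pan and Zhou \cite{BPZ}, the first under their Condition $\mathbf{C}_1$.
Pillai and Yin \cite{PYcor} later removed the symmetry assumption.

\begin{theorem}\label{th:main}
Under Condition C,
\[
T^+_{p,n}(\lambda_p)\tod TW_1
\qquad\text{and}\qquad
T^-_{p,n}(\lambda_1)\tod TW_1 .
\]
\end{theorem}

\begin{remark}
The denominator of $T^-_{p,n}$ is negative. In the October 2011 preprint of
\cite{BPZ} it is printed with the opposite sign. This is a misprint: for
$\pm1$ entries we have $W=S$, and the sign is then fixed by
\cite[Theorem I.1.1]{FS}.
\end{remark}

When the population mean is unknown, one uses $\mathcal{R}=RR^T$, where the
$i$-th row of $R$ is the unit vector in the direction of
$\mathbf{x}_i-\bar x_i\mathbf{1}$. Here $\bar x_i=n^{-1}\sum_jx_{ij}$ and
$\mathbf{1}=(1,\dots,1)^T$.

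\begin{theorem}\label{th:centered}
If the $x_{ij}$ are i.i.d.\ $N(0,1)$ and $p/n\to y\in(0,1)$, then the largest
and smallest eigenvalues of $\mathcal{R}$ satisfy
$T^+_{p,n}(\lambda_p(\mathcal{R}))\tod TW_1$ and
$T^-_{p,n}(\lambda_1(\mathcal{R}))\tod TW_1$.
\end{theorem}

The difficulty in Theorem \ref{th:main} is that normalization makes the entries
of a row dependent. The proofs in \cite{BPZ} and \cite{PYcor} both start from a
strong local law for $W$ and prove a Green function comparison theorem by
replacing one row at a time. In \cite{BPZ} the reference model is the Bernoulli
matrix, and the comparison requires delocalization of the right singular
vectors of $Y$. In \cite{PYcor}, the closest earlier work, the reference model
is $S$. That proof uses Theorem \ref{th:cov}, as we do, together with expansions
of mixed moments of the normalized entries. More recently, Chen and Lyu
\cite{CL} treated the largest eigenvalue for general independent vectors with
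concentrated quadratic forms, combining Dyson Brownian motion with Green
function comparison. For heavy-tailed data, which we do not consider, see
\cite{LLLXZ,LPZZ}.

We instead compare $W$ and $S$ on the same sample. Set
\[
\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_p),\qquad
\Delta_i=S_{ii}-1=\frac1n\sum_{k=1}^n(x_{ik}^2-1),
\]
so that $W=(I+\Delta)^{-1/2}S(I+\Delta)^{-1/2}$. This identity and Weyl's
inequality give first order results \cite{Jiang,EK,Heiny}. They do not reach
the Tracy-Widom scale $n^{-2/3}$, since $\Delta$ has size about $n^{-1/2}$. Our
main point is that $\Delta$ is small \emph{relative to} $|S-t|$, for a real $t$
just outside the spectrum. The relative norm is controlled by the trace
$\Tr\big((S-t)^{-1}\Delta\big)^2$, whose expectation we compute by removing two
rows. The outcome is that the extreme eigenvalues of $W$ and $S$ agree up to
$n^{-3/4+o(1)}$ (Theorem \ref{th:compare}).

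Two random matrix results are used without proof: Theorem \ref{th:cov}, and the
entrywise local law for $S$ with its bound on the spectrum
(Lemma \ref{le:local}). Both are substantial, but they concern independent
entries only and say nothing about the normalization. Several of our devices
are borrowed. Weighting a perturbation by the square root of a resolvent is
classical; see \cite{Wahl} for a statistical use. The passage to the real axis
in Lemma \ref{le:outside} follows \cite{BEKYY}. Gaining a cancellation from the
expectation over one row is the principle behind fluctuation averaging
\cite{EKY}, though we need only a first moment.

Section 2 collects the tools. Section 3 proves the relative bound on $\Delta$,
and Section 4 turns it into a comparison of eigenvalues.
Theorems \ref{th:main} and \ref{th:centered} are deduced in Section 5.

\section{Basic Tools}

From now on Condition C is in force and $n$ is large. The constant $C$ may
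change from line to line. We write $\|\cdot\|$ for the Euclidean or operator
norm, $\|\cdot\|_F$ for the Frobenius norm, and
$X_i=\mathbf{x}_i/\sqrt n$.

An event holds with \emph{overwhelming probability} if, for each $D>0$, its
complement has probability $O(n^{-D})$. For deterministic $\zeta>0$ we write
$\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if for each $\tau>0$ the bound
$|\xi|\le n^\tau\zeta$ holds with overwhelming probability. All such bounds are
uniform in the matrix indices, so they may be multiplied and summed over
indices. For fixed $\alpha$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:exp}
\xi\prec n^{-\alpha}\ \text{ and }\ \E|\xi|^2\le n^C
\quad\Longrightarrow\quad \E|\xi|\prec n^{-\alpha}.
\end{equation}
Every moment of $x_{ij}$ is bounded uniformly in $i,j,n$. Hence
$\E|\Delta_i|^q\le C_qn^{-q/2}$ for each $q\ge2$ by the Marcinkiewicz-Zygmund
inequality. In particular,
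\begin{equation}\label{eq:Delta}
\|\Delta\|\prec n^{-1/2},\qquad \E\Tr\Delta^2\le C .
\end{equation}

The first lemma says that $\Delta_j$ is almost uncorrelated with the square of
any linear form in $X_j$.

\begin{lemma}\label{le:row}
For every deterministic $w\in\mathbb{C}^n$,
\[
\big|\E\,\Delta_j(w^TX_j)^2\big|\le\frac Cn\,\E|w^TX_j|^2 .
\]
\end{lemma}

\begin{proof}
By independence, $\E(x_{jr}^2-1)x_{jk}x_{jl}=0$ unless $r=k=l$. Thus
$\E\Delta_j(w^TX_j)^2=n^{-2}\sum_kw_k^2(\E x_{jk}^4-1)$, whereas
$\E|w^TX_j|^2=n^{-1}\|w\|^2$.
\end{proof}

\begin{lemma}\label{le:sv}
Let $A,B$ be $p\times p$ matrices with $\|B\|\le1$. Then
\[
\|A\|^2\le\|BAB\|^2+\|A\|_F^2-\|BAB\|_F^2 .
\]
\end{lemma}

\begin{proof}
For each $k$, the $k$-th singular value of $BAB$ is at most that of $A$. Sum
the squares of all singular values but the largest.
\end{proof}

Let $G(z)=(S-z)^{-1}$. Put $y_n=p/n$ and $\lambda_\pm=(1\pm\sqrt{y_n})^2$. On
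the closed upper half-plane, the Stieltjes transform of the Marchenko-Pastur
law with ratio $y_n$ is
\[
m(z)=\frac{1-y_n-z+\sqrt{z-\lambda_-}\,\sqrt{z-\lambda_+}}{2y_nz},
\]
with principal square roots. The formula shows that $m$ is real at positive
points outside $(\lambda_-,\lambda_+)$, that
$|m(\lambda_\pm)|=(y_n\lambda_\pm)^{-1/2}$, and that
\begin{equation}\label{eq:holder}
|m(z)-m(z')|\le C|z-z'|^{1/2}
\end{equation}
for $z,z'$ in the rectangle $\lambda_-/2\le\Re z\le2\lambda_+$,
$0\le\Im z\le1$. The following is contained in
\cite[Theorem 3.1(ii),(iii)]{PYcov}.

\begin{lemma}[Local law for $S$]\label{le:local}
\emph{(i)} For each $\tau>0$, the spectrum of $S$ lies in
$[\lambda_--n^{-2/3+\tau},\,\lambda_++n^{-2/3+\tau}]$ with overwhelming
probability.

\emph{(ii)} Uniformly in $z=t+\ii\eta$ with $\lambda_-/2\le t\le2\lambda_+$ and
$n^{-3/4}\le\eta\le1$,
\[
G_{ij}(z)-m(z)\delta_{ij}\prec\sqrt{\frac{\Im m(z)}{n\eta}}+\frac1{n\eta}.
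\]
\end{lemma}

\section{Main Technical Results}

Fix $\epsilon\in(0,1/12)$ and one of the two edges $\lambda_\pm$. We use two
points outside that edge,
\[
t_1=\lambda_\pm\pm n^{-2/3+\epsilon},\qquad t_2=\lambda_\pm\pm n^{-1/3},
\]
and we put $z_l=t_l+\ii n^{-3}$ for $l=1,2$. The small imaginary part only
serves to make expectations finite. By \eqref{eq:holder},
$C^{-1}\le|m(t_l)|\le C$.

Let $\Omega$ be the event that the spectrum of $S$ lies within distance
$\frac12n^{-2/3+\epsilon}$ of $[\lambda_-,\lambda_+]$. It has overwhelming
probability by Lemma \ref{le:local}(i). On $\Omega$ the matrices
\[
P_l=\pm(t_l-S),\qquad l=1,2,
\]
commute, and in the sense of quadratic forms
\begin{equation}\label{eq:P}
n^{-2/3}I\le P_1\le P_2,\qquad P_2\ge\tfrac12n^{-1/3}I .
\end{equation}
On $\Omega$ define $A_l=P_l^{-1/2}\Delta P_l^{-1/2}$ and $\theta=\|A_1\|$. Off
$\Omega$ put $\theta=0$.

\begin{theorem}[Relative bound]\label{th:rel}
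We have $\E\theta^2\prec n^{-1/6}$.
\end{theorem}

We prove this by studying
\[
f(z)=\Tr\big(G(z)\Delta\big)^2=\sum_{i,j}\Delta_i\Delta_jG_{ij}(z)^2,
\]
which satisfies $f(t_l)=\|A_l\|_F^2$ on $\Omega$. We first move the local law
to the points $z_l$.

\begin{lemma}\label{le:outside}
For $l=1,2$, we have $G_{ij}(z_l)=m(t_l)\delta_{ij}+O_\prec(n^{-1/3})$.
\end{lemma}

\begin{proof}
Write $t=t_l$, $z=z_l$, $\eta=n^{-2/3}$ and $z'=t+\ii\eta$. By
\eqref{eq:holder}, $m(z')=m(t)+O(n^{-1/3})$, and $m(t)$ is real. So
Lemma \ref{le:local}(ii) gives
\[
G_{ij}(z')=m(t)\delta_{ij}+O_\prec(n^{-1/3}),\qquad
\Im G_{ii}(z')\prec n^{-1/3}.
\]
Let $u_k$ be orthonormal real eigenvectors of $S$. On $\Omega$ we have
$|\mu_k-t|\ge\eta$, hence $|\mu_k-z'|\le\sqrt2\,|\mu_k-z|$. Therefore
\[
|G_{ij}(z)-G_{ij}(z')|
\le\sum_k\frac{\sqrt2\,\eta\,|u_k(i)u_k(j)|}{|\mu_k-z'|^2}
\le\Im G_{ii}(z')+\Im G_{jj}(z').\qedhere
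\]
\end{proof}

The next lemma is where the dependence between $\Delta$ and $S$ is handled.

\begin{lemma}\label{le:trace}
For $l=1,2$, we have
$\E f(z_l)=m(t_l)^2\,\E\Tr\Delta^2+O_\prec(n^{-1/6})$.
\end{lemma}

\begin{proof}
Write $z=z_l$, $G=G(z)$ and $m=m(t_l)$. Every resolvent below has norm at most
$n^3$. Hence each random variable whose expectation we take has second moment
at most $n^C$, and \eqref{eq:exp} applies to it.

By \eqref{eq:Delta} and Lemma \ref{le:outside}, the terms with $i=j$ contribute
$m^2\,\E\Tr\Delta^2+O_\prec(n^{-1/3})$ to $\E f(z)$. It remains to show that
\begin{equation}\label{eq:off}
\E\,\Delta_i\Delta_jG_{ij}^2\prec n^{-13/6}\qquad(i\ne j).
\end{equation}
Let $X'$ be $X$ with rows $i$ and $j$ removed, and let
$H=(X'^TX'-z)^{-1}$. Schur's complement formula and the identity
$X'^T(X'X'^T-z)^{-1}X'=I+zH$ give
\begin{equation}\label{eq:schur}
m\begin{pmatrix}G_{ii}&G_{ij}\\G_{ij}&G_{jj}\end{pmatrix}^{-1}
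=\begin{pmatrix}1+a&b\\b&1+c\end{pmatrix},
\end{equation}
where
\[
1+a=-zm(1+X_i^THX_i),\qquad b=-zm\,X_i^THX_j,\qquad
1+c=-zm(1+X_j^THX_j).
\]
By Lemma \ref{le:outside}, the left side of \eqref{eq:schur} is
$I+O_\prec(n^{-1/3})$. Thus $a,b,c\prec n^{-1/3}$, and inverting
\eqref{eq:schur} we find
\[
G_{ij}^2=\frac{m^2b^2}{\big((1+a)(1+c)-b^2\big)^2}
=m^2b^2(1-2a-2c)+O_\prec(n^{-4/3}).
\]
Multiplying by $\Delta_i\Delta_j\prec n^{-1}$, we obtain
\begin{equation}\label{eq:split}
\Delta_i\Delta_jG_{ij}^2
=\frac{m^2}{2}\Big[\Delta_i(1-4a)\cdot\Delta_jb^2
+\Delta_j(1-4c)\cdot\Delta_ib^2\Big]+O_\prec(n^{-7/3}).
\end{equation}
Condition on all rows except the $j$-th. This fixes $\Delta_i$, $a$ and the
vector $w=-zmHX_i$, while $b=w^TX_j$. Lemma \ref{le:row} then yields
\[
\big|\E\,\Delta_i(1-4a)\,\Delta_jb^2\big|
\le\frac Cn\,\E\,|\Delta_i|\,|1-4a|\,|b|^2
\prec n^{-1}n^{-1/2}n^{-2/3}=n^{-13/6}.
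\]
The second term in \eqref{eq:split} is bounded in the same way, with $i$ and
$j$ exchanged. This proves \eqref{eq:off}.
\end{proof}

Lemma \ref{le:trace} alone bounds $\|A_1\|_F$ only by a constant. The second
point $t_2$ is there to cancel the main term.

\begin{proof}[Proof of Theorem \ref{th:rel}]
Work first on $\Omega$. By \eqref{eq:P}, the symmetric matrix
$B=P_1^{1/2}P_2^{-1/2}$ has norm at most $1$, and $A_2=BA_1B$. Also
$\|A_2\|\le2n^{1/3}\|\Delta\|$. Lemma \ref{le:sv} therefore gives
\[
\theta^2\le4n^{2/3}\|\Delta\|^2+f(t_1)-f(t_2).
\]
Next, $G(t_l)$ and $G(z_l)$ have norm at most $n^{2/3}$, so their difference
has norm at most $n^{-3}n^{4/3}$. Hence
\[
|f(z_l)-f(t_l)|\le2p\,n^{2/3}n^{-5/3}\|\Delta\|^2\le2\|\Delta\|^2,
\]
and on $\Omega$ we get
\[
\theta^2\le8n^{2/3}\|\Delta\|^2+\Re\big(f(z_1)-f(z_2)\big).
\]
Off $\Omega$ we have $\theta=0$, and
$\E|f(z_l)|\mathbf{1}_{\Omega^c}\prec n^{-1}$ by \eqref{eq:exp}. Taking
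expectations and using \eqref{eq:Delta} and Lemma \ref{le:trace}, we arrive at
\[
\E\theta^2\le C\,|m(t_1)^2-m(t_2)^2|+O_\prec(n^{-1/6}).
\]
Since $|t_1-t_2|\le n^{-1/3}$, the first term is $O(n^{-1/6})$ by
\eqref{eq:holder}.
\end{proof}

\section{Eigenvalue comparison theorem}

\begin{theorem}\label{th:compare}
Under Condition C, for every $\gamma<3/4$,
\[
n^{\gamma}\big(|\lambda_p-\mu_p|+|\lambda_1-\mu_1|\big)\longrightarrow0
\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
Choose $\epsilon\in(0,1/12)$ with $\gamma<3/4-2\epsilon$, fix an edge, and keep
the notation of Section 3. Let $(\lambda,\mu)$ stand for $(\lambda_p,\mu_p)$ at
the upper edge and for $(\lambda_1,\mu_1)$ at the lower edge. With probability
tending to one, $\Omega$ holds and
\begin{equation}\label{eq:good}
\|\Delta\|\le\tfrac12,\qquad \theta\le n^{-1/12+\epsilon},\qquad
|t_1-\mu|\le2n^{-2/3+\epsilon}.
\end{equation}
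The first bound comes from \eqref{eq:Delta}, and the second from
Theorem \ref{th:rel} and Markov's inequality. The third holds because
$n^{2/3}(\mu-\lambda_\pm)$ is tight by Theorem \ref{th:cov}. We work on this
event, where also $\|S\|\le5$ and $10\theta\le1$.

For a unit vector $v\in\mathbb{R}^p$, let
\[
s(v)=v^TSv,\qquad r(v)=\frac{v^TSv}{1+v^T\Delta v}.
\]
Then $r(v)$ is the Rayleigh quotient of $W$ at the vector
$(I+\Delta)^{1/2}v$. So the extreme values of $r$ and $s$ are the extreme
eigenvalues of $W$ and $S$ respectively. By the definition of $\theta$ we have
$|v^T\Delta v|\le\theta\,v^TP_1v$, whence
\[
|r(v)-s(v)|=\frac{s(v)\,|v^T\Delta v|}{1+v^T\Delta v}\le10\theta\,v^TP_1v .
\]
As $v^TP_1v=\pm(t_1-s(v))$, this says that
\begin{equation}\label{eq:sandwich}
(1-10\theta)\,v^TP_1v\le\pm\big(t_1-r(v)\big)\le(1+10\theta)\,v^TP_1v .
\end{equation}
Minimize over $v$. The minimum of $v^TP_1v$ is $\pm(t_1-\mu)$, and that of the
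middle term is $\pm(t_1-\lambda)$. Together with \eqref{eq:good}, this gives
\[
|\lambda-\mu|\le10\theta\,|t_1-\mu|\le20\,n^{-3/4+2\epsilon}=o(n^{-\gamma}).
\qedhere
\]
\end{proof}

\begin{remark}
Applying the min-max principle to \eqref{eq:sandwich} gives
$|\lambda_k-\mu_k|\le10\theta\,|t_1-\mu_k|$ for every $k$. By the rigidity of
the $\mu_k$ \cite[Theorem 3.3]{PYcov}, Theorem \ref{th:compare} thus extends to
any fixed number of eigenvalues at each edge. This recovers the joint limit
laws of \cite{PYcor}.
\end{remark}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
The maps $T^\pm_{p,n}$ are affine, with slopes $O(n^{2/3})$. By
Theorem \ref{th:compare} with $\gamma=2/3$, both
$T^+_{p,n}(\lambda_p)-T^+_{p,n}(\mu_p)$ and
$T^-_{p,n}(\lambda_1)-T^-_{p,n}(\mu_1)$ tend to zero in probability. Now apply
Theorem \ref{th:cov} and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:centered}]
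We use the classical rotation, as in \cite{BPZ}. Let $U$ be an
$n\times(n-1)$ matrix whose columns form an orthonormal basis of
$\mathbf{1}^\perp$. The vectors $\mathbf{g}_i=U^T\mathbf{x}_i$ are independent
standard Gaussian vectors in $\mathbb{R}^{n-1}$, and
$\mathbf{x}_i-\bar x_i\mathbf{1}=U\mathbf{g}_i$. Since $U$ preserves inner
products, $\mathcal{R}$ is the matrix $W$ built from
$\mathbf{g}_1,\dots,\mathbf{g}_p$. Theorem \ref{th:main} gives the two limits
with $T^\pm_{p,n-1}$ in place of $T^\pm_{p,n}$. Passing from $n-1$ to $n$
changes each numerator by a quantity bounded in probability. It multiplies each
denominator, which has order $n^{1/3}$, by $1+o(1)$. So the limits are
unchanged.
\end{proof}

\end{document}
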